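\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{ex}[thm]{EXAMPLE}
\newtheorem{lemma}[thm]{LEMMA}

\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cyc}[1]{\langle #1 \rangle}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{A short proof of the invariance of types for non-abelian odometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hurder and Lukina showed that the Steinitz order and the typeset of a generalized odometer do not depend on the group chain used to compute them, and that return equivalent odometers have equal types and commensurable typesets. We give a short, self-contained proof of these results. Both invariants are read off from the orbit lengths of adapted clopen sets, so there is no need to compare two group chains, or to pass to a profinite completion.
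\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

An odometer action of $\mZ$ is determined up to conjugacy by the sizes of its finite factors. For a general acting group these sizes no longer determine the action, but they still yield invariants. Two such invariants, the \emph{type} and the \emph{typeset}, are the subject of the work \cite{HL2025} of Hurder and Lukina. In this paper, we derive the main invariance theorems of \cite{HL2025} from one elementary formula. We begin with the notions needed to state them.

\subsection{Types}\label{subsec-types}

A \emph{Steinitz number} is a formal product $\xi = \prod_p p^{\chi(p)}$ over the primes, with exponents in $\{0,1,\ldots,\infty\}$. Products, divisibility and least common multiples are defined by adding, comparing and taking suprema of exponents. In particular, $\lcm\{m\, n_i\} = m \cdot \lcm\{n_i\}$ for every positive integer $m$ and every non-empty family of positive integers $n_i$. The following notion goes back to Baer \cite{Baer1937}.

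\begin{defn}\label{def-type}
The \emph{type} $\tau[\xi]$ is the set of Steinitz numbers $\xi'$ such that $m\,\xi = m'\xi'$ for some positive integers $m, m'$.
\end{defn}

\subsection{Cantor actions}\label{subsec-actions}

An \emph{odometer} $(\fX,\Gamma,\Phi)$ is a minimal equicontinuous action $\Phi$ of a group $\Gamma$ on a Cantor space $\fX$. We abbreviate $\Phi(g)(x)$ to $g \cdot x$. The group is arbitrary, and the action need not be free or faithful.

A \emph{group chain} $\cG = \{\Gamma = \Gamma_0 \supset \Gamma_1 \supset \cdots\}$ is a descending sequence of finite index subgroups, not necessarily normal. It is a \emph{model} for the odometer if $\fX$ is $\Gamma$-equivariantly homeomorphic to $X_\infty = \varprojlim \Gamma/\Gamma_\ell$. Every odometer has a model, as recalled in Section~\ref{subsec-models}.

\subsection{Results}\label{subsec-results}

The invariants of \cite{HL2025} are defined in terms of a model.

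\begin{defn}\label{def-invariants}
The \emph{Steinitz order} of a group chain $\cG$ is
\begin{equation}\label{eq-order}
\xi(\cG) = \lcm \{ [\Gamma : \Gamma_\ell] \mid \ell > 0 \} \ .
\end{equation}
Let $H \subset \Gamma$ be a subgroup which contains some $\Gamma_\ell$. For $\gamma \in \Gamma$, set
\begin{equation}\label{eq-Horder}
\xi^H(\gamma) = \lcm \{ [\cyc{\gamma} : \cyc{\gamma} \cap C^H_\ell] \mid \ell > 0 \} \ ,
\quad \text{where} \quad C^H_\ell = \bigcap_{\delta \in H} \delta \Gamma_\ell \delta^{-1} \ .
\end{equation}
The \emph{$H$-restricted typeset} is $\Xi_H[\cG] = \{ \tau[\xi^H(\gamma)] \mid \gamma \in \Gamma \}$. For $H = \Gamma$ we write $\xi(\gamma)$ and $\Xi[\cG]$, and call $\Xi[\cG]$ the \emph{typeset}. The typesets of chains $\cG$ in $\Gamma$ and $\cG'$ in $\Gamma'$ are \emph{commensurable} if $\Xi_H[\cG] = \Xi_{H'}[\cG']$ for some such subgroups $H \subset \Gamma$ and $H' \subset \Gamma'$.
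\end{defn}

The next three statements contain Theorems~1.5, 1.7 and 1.8 of \cite{HL2025}, respectively. Isomorphism and return equivalence are recalled in Section~\ref{subsec-equivalence}.

\begin{thm}\label{thm-type}
All models $\cG$ for an odometer have the same Steinitz order $\xi(\cG)$. The Steinitz orders of return equivalent odometers have the same type.
\end{thm}

\begin{thm}\label{thm-typeset}
For an odometer $(\fX,\Gamma,\Phi)$ and $\gamma \in \Gamma$, the number $\xi(\gamma)$ is the same for all models $\cG$. The typeset $\Xi[\cG]$ depends only on the isomorphism class of the odometer.
\end{thm}

\begin{thm}\label{thm-comm}
Let $\cG$ and $\cG'$ be any models for two return equivalent odometers. Then $\Xi[\cG]$ and $\Xi[\cG']$ are commensurable.
\end{thm}

\begin{cor}\label{cor-abelian}
If both acting groups in Theorem~\ref{thm-comm} are abelian, then $\Xi[\cG] = \Xi[\cG']$.
\end{cor}

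The difficulty is that a return equivalence need not respect the levels of the two chains, or their basepoints. The proofs in \cite[Section~4]{HL2025} overcome this by recursively interlacing conjugates of the chains, following Fokkink and Oversteegen \cite{FO2002} and Dyer, Hurder and Lukina \cite{DHL2016}. Divisibility is then checked in both directions along the resulting infinite diagram, once for the indices and once for the normal cores. An earlier proof of Theorem~\ref{thm-type}, in \cite[Theorems~1.6 and 1.7]{HL2021}, works with the profinite closure of the action and the index of an isotropy subgroup, and then identifies this index with $\xi(\cG)$.

We use neither construction. Instead, we take a least common multiple over \emph{all} adapted subsets of a given adapted set. A return equivalence matches these subsets bijectively. Each of them contains a cylinder of any given model, so any model computes the least common multiple. This is formula \eqref{eq-key}, which treats the type and the typeset together.

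\subsection{Structure}

Section~\ref{sec-basics} recalls the standard facts about odometers that we use, with proofs.

Section~\ref{sec-type} expresses the invariants in terms of orbit lengths.

Section~\ref{sec-proofs} deduces the results above.

Section~\ref{sec-example} illustrates the method with an example.

\section{Cantor actions}\label{sec-basics}

The material in this section is well known; see Cortez and Petite \cite{CortezPetite2008} and \cite{DHL2016} for fuller accounts. Let $(\fX,\Gamma,\Phi)$ be an odometer.

\subsection{Basic concepts}\label{subsec-basics}

A non-empty clopen set $U \subset \fX$ is \emph{adapted} if each translate $g \cdot U$ is either equal to $U$ or disjoint from it. The translates cover $\fX$ by minimality, and so are finite in number by compactness. Hence the stabilizer $\Gamma_U = \{g \in \Gamma \mid g \cdot U = U\}$ has finite index. For adapted sets $V$ and $W$,
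\begin{equation}\label{eq-nested}
W \subset V \quad \Longrightarrow \quad \Gamma_W \subset \Gamma_V \ ,
\end{equation}
since $g \cdot W = W$ forces $g \cdot V$ to meet $V$.

\subsection{Equivalence of Cantor actions}\label{subsec-equivalence}

An \emph{isomorphism} from $(\fX,\Gamma,\Phi)$ to $(\fX',\Gamma',\Phi')$ consists of a homeomorphism $h \colon \fX \to \fX'$ and a group isomorphism $\Theta \colon \Gamma \to \Gamma'$ with $h(g \cdot x) = \Theta(g) \cdot h(x)$ for all $g$ and $x$.

For an adapted set $U$, let $\Phi_U \colon \Gamma_U \to {\rm Homeo}(U)$ be the restriction homomorphism, and let $\cH_U$ be its image.

\begin{defn}\label{def-return}
A \emph{return equivalence} from $(\fX,\Gamma,\Phi)$ to $(\fX',\Gamma',\Phi')$ is a homeomorphism $h \colon U \to U'$ between adapted sets $U \subset \fX$ and $U' \subset \fX'$ such that $h \, \cH_U \, h^{-1} = \cH'_{U'}$. The odometers are \emph{return equivalent} if such a map exists.
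\end{defn}

\subsection{Algebraic Cantor actions}\label{subsec-models}

Given a model $\cG$, identify $\fX$ with $X_\infty$, and call $x_\infty = (e\Gamma_\ell)_{\ell \geq 0}$ the \emph{basepoint}. Let $U_\ell$ be the set of points whose $\ell$-th coordinate is $e\Gamma_\ell$. The sets $U_\ell$ form a descending neighborhood basis at $x_\infty$. For $\delta \in \Gamma$, the \emph{cylinder} $\delta \cdot U_\ell$ of level $\ell$ consists of the points whose $\ell$-th coordinate is $\delta\Gamma_\ell$, so it is adapted, with stabilizer $\delta \Gamma_\ell \delta^{-1}$. By the definition of the inverse limit topology, every non-empty open set contains cylinders of all sufficiently large levels.

For completeness, we recall why models exist. Let $d$ be an ultrametric defining the topology of $\fX$. By equicontinuity, the invariant ultrametric $\sup_g d(g \cdot x, g \cdot y)$ defines the same topology. Its balls of a given radius are clopen, pairwise equal or disjoint, and permuted by $\Gamma$, so they are adapted. For $\ell \geq 1$, let $\Gamma_\ell$ be the stabilizer of the ball of radius $1/\ell$ about a chosen point. Then $\Gamma/\Gamma_\ell$ is identified with the set of all balls of radius $1/\ell$. Sending each point to the sequence of balls containing it gives a continuous equivariant map $\fX \to X_\infty$. This map is injective as the radii tend to zero, and surjective by compactness, so it is a homeomorphism.

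\section{Type and typeset}\label{sec-type}

It is a familiar idea to consider all finite quotients at once, in place of a chosen sequence of them. This is how the order of a profinite group is defined \cite[Chapter~2.3]{RZ2000}, and also the periodic spectrum of a homeomorphism (see Matui \cite[Definition~2.6]{Matui2005}). For odometers of arbitrary groups, Cortez and Hauser \cite{CortezHauser2026} show that the set of stabilizers of all adapted sets, which they call the set of eigenvalues, is a complete conjugacy invariant. We apply this idea inside an adapted set, and use no results from these works. The counting of translates in Lemma~\ref{lem-transport} and the passage to powers in Lemma~\ref{lem-power} follow steps in \cite[Section~4]{HL2025}.

\subsection{Orbit lengths}

For a subgroup $K \subset \Gamma$ and an adapted set $V$, the $K$-orbit $\{g \cdot V \mid g \in K\}$ is a finite collection of sets, whose length is $[K : K \cap \Gamma_V]$.

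\begin{defn}\label{def-omega}
For a subgroup $K \subset \Gamma$ and an adapted set $U$, set
\[
\omega(K,U) = \lcm \{ [K : K \cap \Gamma_V] \mid V \subset U \text{ is adapted} \} \ .
\]
\end{defn}

This definition involves no model, and it is carried along by return equivalences.

\begin{lemma}\label{lem-transport}
Let $h \colon U \to U'$ be a return equivalence. If subgroups $K \subset \Gamma_U$ and $K' \subset \Gamma'_{U'}$ satisfy $h \, \Phi_U(K) \, h^{-1} = \Phi'_{U'}(K')$, then $\omega(K,U) = \omega(K',U')$.
\end{lemma}

\begin{proof}
An element outside $\Gamma_U$ moves $U$ off itself. Thus a non-empty clopen set $V \subset U$ is adapted exactly when each element of $\cH_U$ maps $V$ onto itself or off itself. The same holds in $U'$. Hence $V \mapsto h(V)$ is a bijection between the adapted subsets of $U$ and those of $U'$. It takes the $K$-orbit of $V$ onto the $K'$-orbit of $h(V)$, so these orbits have the same length.
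\end{proof}

\subsection{Types and typesets for odometers}

We now compute $\omega$ in a single model.

\begin{lemma}\label{lem-key}
Let $\cG$ be a model, let $U$ be an adapted set containing its basepoint, and set $H = \Gamma_U$. Then $\Gamma_\ell \subset H$ for all large $\ell$, and
\begin{equation}\label{eq-formulas}
\xi(\cG) = [\Gamma : H] \cdot \omega(H,U) \ , \qquad
\xi^H(\gamma) = \omega(\cyc{\gamma},U) \quad \text{for all } \gamma \in \Gamma \ .
\end{equation}
\end{lemma}

\begin{proof}
Choose $k \geq 1$ with $U_k \subset U$. For $\ell \geq k$ we have $\Gamma_\ell \subset H$ by \eqref{eq-nested}. Moreover, the cylinder $\delta \cdot U_\ell$ lies in $\delta \cdot U$, so it lies in $U$ exactly when $\delta \in H$.

Every adapted set $V \subset U$ contains a cylinder $W$ of level at least $k$. By \eqref{eq-nested}, $[K : K \cap \Gamma_V]$ divides $[K : K \cap \Gamma_W]$ for every subgroup $K$. So these cylinders suffice to compute the least common multiple in Definition~\ref{def-omega}:
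\begin{equation}\label{eq-key}
\omega(K,U) = \lcm \{ [K : K \cap \delta \Gamma_\ell \delta^{-1}] \mid \delta \in H, \ \ell \geq k \} \ .
\end{equation}
We may also restrict to $\ell \geq k$ in \eqref{eq-order} and \eqref{eq-Horder}, where each index divides the next.

For $K = H$, the index in \eqref{eq-key} is $[H : \Gamma_\ell]$. Multiplying by $[\Gamma : H]$ gives the first formula.

For $K = \cyc{\gamma}$, we have $\gamma^n \in C^H_\ell$ exactly when $[K : K \cap \delta \Gamma_\ell \delta^{-1}]$ divides $n$ for every $\delta \in H$. So the least common multiple of these indices over $\delta \in H$ is $[K : K \cap C^H_\ell]$, which gives the second formula.
\end{proof}

Finally, the type of an element is unchanged by taking powers.

\begin{lemma}\label{lem-power}
For $U$ adapted, $\gamma \in \Gamma$ and $m \geq 1$, the Steinitz numbers $a = \omega(\cyc{\gamma^m},U)$ and $b = \omega(\cyc{\gamma},U)$ have the same type.
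\end{lemma}

\begin{proof}
A set with orbit length $n$ under $\gamma$ has orbit length $n/\gcd(m,n)$ under $\gamma^m$. Hence $a$ divides $b$, and $b$ divides $m a$. Comparing exponents, $b = r a$ for some divisor $r$ of $m$.
\end{proof}

\section{Invariance of types}\label{sec-proofs}

We first fix the notation for the statements about return equivalence. Let $h \colon U \to U'$ be a return equivalence, and let $\cG$ and $\cG'$ be any models for the two odometers, with basepoints $x_\infty$ and $x'_\infty$. By minimality, there are $g \in \Gamma$ and $g' \in \Gamma'$ with $x_\infty \in g \cdot U$ and $x'_\infty \in g' \cdot U'$. The set $g \cdot U$ is adapted, and $\Phi(g)$ conjugates $\cH_U$ onto $\cH_{g \cdot U}$; likewise for $g'$. Replacing $h$ by
\[
\Phi'(g') \circ h \circ \Phi(g)^{-1} \colon g \cdot U \to g' \cdot U' \ ,
\]
we may therefore assume that $x_\infty \in U$ and $x'_\infty \in U'$. We do not need $h(x_\infty) = x'_\infty$. Set $H = \Gamma_U$ and $H' = \Gamma'_{U'}$, so that Lemma~\ref{lem-key} applies to both odometers.

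\subsection{Proof of Theorem~\ref{thm-type}}

Lemma~\ref{lem-key}, applied to the adapted set $\fX$, gives $\xi(\cG) = \omega(\Gamma,\fX)$, which does not depend on $\cG$.

For a return equivalence as above, Lemma~\ref{lem-transport} gives $\omega(H,U) = \omega(H',U')$. By \eqref{eq-formulas},
\[
[\Gamma' : H'] \cdot \xi(\cG) = [\Gamma : H] \cdot \xi(\cG') \ ,
\]
so the two Steinitz orders have the same type. \qed

\subsection{Proof of Theorem~\ref{thm-typeset}}

Lemma~\ref{lem-key}, applied to $\fX$, gives $\xi(\gamma) = \omega(\cyc{\gamma},\fX)$, which does not depend on $\cG$. For an isomorphism $(h,\Theta)$, Lemma~\ref{lem-transport} applied to $h \colon \fX \to \fX'$ then gives $\xi(\gamma) = \xi(\Theta(\gamma))$. As $\Theta$ is onto, the typesets agree. \qed

\subsection{Proof of Theorem~\ref{thm-comm}}

By Lemma~\ref{lem-key}, the subgroups $H$ and $H'$ contain terms of $\cG$ and $\cG'$, respectively. Since $H$ has finite index, every element of $\Gamma$ has a positive power in $H$. Thus \eqref{eq-formulas} and Lemma~\ref{lem-power} give
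\[
\Xi_H[\cG] = \{ \tau[\omega(\cyc{\gamma},U)] \mid \gamma \in H \} \ ,
\]
and similarly for $\Xi_{H'}[\cG']$. By Definition~\ref{def-return}, for each $\gamma \in H$ there is $\gamma' \in H'$ with $h \, \Phi_U(\gamma) \, h^{-1} = \Phi'_{U'}(\gamma')$, and every $\gamma' \in H'$ occurs in such a pair. For each pair, $\omega(\cyc{\gamma},U) = \omega(\cyc{\gamma'},U')$ by Lemma~\ref{lem-transport}. Hence $\Xi_H[\cG] = \Xi_{H'}[\cG']$. \qed

\subsection{Proof of Corollary~\ref{cor-abelian}}

In an abelian group, $C^H_\ell = \Gamma_\ell$ for every $H$. So $\Xi[\cG] = \Xi_H[\cG] = \Xi_{H'}[\cG'] = \Xi[\cG']$. \qed

\section{A basic example}\label{sec-example}

We revisit \cite[Example~5.3]{HL2025}, where the orbit lengths show why Theorem~\ref{thm-comm} cannot assert equality of typesets.

\begin{ex}\label{ex-twisted}
{\rm
Let $\Gamma = \mZ^2 \rtimes \cyc{\sigma}$, where the involution $\sigma$ exchanges the coordinates. Fix distinct primes $p$ and $q$, and set $\Gamma_\ell = p^\ell\mZ \times q^\ell\mZ$ for $\ell \geq 1$. Then $X_\infty$ is the disjoint union of two adapted sets $U$ and $\sigma \cdot U$, where $x_\infty \in U$ and $H = \Gamma_U = \mZ^2$.

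Under $\gamma = (1,0)$, a cylinder of level $\ell \geq 1$ has orbit length $p^\ell$ if it lies in $U$, and $q^\ell$ if it lies in $\sigma \cdot U$. Thus
\[
\omega(\cyc{\gamma},U) = p^\infty \ , \qquad \omega(\cyc{\gamma},X_\infty) = (pq)^\infty \ .
\]
In the same way, $\xi(\gamma)$ has the type of $(pq)^\infty$ for every non-zero $\gamma \in \mZ^2$. Every square in $\Gamma$ lies in $\mZ^2$, so $\Xi[\cG] = \{\tau[1], \tau[(pq)^\infty]\}$ by Lemma~\ref{lem-power}. The action of $\mZ^2$ on $U$ is return equivalent to this odometer, but its typeset contains $\tau[p^\infty]$.
}
\end{ex}

\end{document}
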